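\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{assumption}[teo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\cM}{\mathcal{M}}

\title{On the long-time behavior of a coagulation model with differential sedimentation: scattering and the size of raindrops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
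We determine the long-time behavior, for data of arbitrary size, of the spatially inhomogeneous coagulation equation that models the formation of rain. For differential sedimentation kernels, which cause instantaneous gelation in the homogeneous equation, coagulation comes to a halt. Every solution with sufficiently decaying initial data converges to a freely falling state that carries the whole mass. The rate of convergence is $t^{-1+o(1)}$, and this is optimal. For the rain kernel and a cloud of large mass $M$, the largest drops that are produced in polynomially small proportion have radius $M^{1+o(1)}$. For sum kernels the opposite happens: all the mass moves to infinite size as $t\to\infty$, although more slowly than any power of $t$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Drops that fall at a speed depending on their volume overtake one another and merge. Horvai, Nazarenko and Stein \cite{HNS} describe this process by the equation
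\begin{equation}\label{model}
\begin{split}
\partial_t f(x,v,t)+v^\alpha\partial_x f(x,v,t)
&=\frac12\int_0^v K(v-w,w)f(x,v-w,t)f(x,w,t)\der w\\
&\quad-\int_0^\infty K(v,w)f(x,v,t)f(x,w,t)\der w .
\end{split}
\end{equation}
The unknown is the density of drops of volume $v>0$ at depth $x\in\R$. For spheres that obey Stokes' law one has $\alpha=\frac23$ and
\begin{equation}\label{rain}
K(v,w)=|v^{\frac23}-w^{\frac23}|\,(v^{\frac13}+w^{\frac13})^2,
\end{equation}
the product of a relative speed and a cross-section. We call \eqref{rain} the rain kernel.

Without the variable $x$, the equation behaves badly for kernels that grow this fast. For
\begin{equation}\label{sum}
K(v,w)=v^\gamma+w^\gamma
\end{equation}
with $\gamma>1$, mass cannot be conserved on any time interval \cite{vD,CdC}. This instantaneous gelation also occurs for \eqref{rain}, see \cite{CNV2}. Cristian, Niethammer and Vel\'azquez \cite{CNV} discovered that sedimentation changes the picture. For $\alpha\in(0,1)$ and kernels of growth $\gamma<1+\alpha$, they constructed mass-conserving solutions of \eqref{model} for short times. Cristian and Vel\'azquez \cite{CV} then reached times of order $\exp(c/\epsilon)$ when the coagulation term is multiplied by a small number $\epsilon$.

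These results leave open what finally becomes of a cloud. Formal computations reported in \cite{CV} suggest that $f$ is asymptotically of the form $t^{-1}H(x/t,v)$. It is observed there that, for the rain kernel, every measure $G(v)\delta(\xi-v^\alpha)$ is a steady state in the variable $\xi=x/t$. For the kernel \eqref{sum}, a scaling argument in the same paper predicts volumes of order $(\log t)^{1/(1+\alpha-\gamma)}$.

We answer this question for the rain kernel, without any smallness assumption. Each solution converges to one of these steady states, and no mass is lost even at $t=\infty$. We find the optimal exponent in the rate of convergence to free fall, and we determine how the size of the largest drops depends on the mass of the cloud. We also show that the vanishing of \eqref{rain} at $v=w$, which plays no role in the existence theory, decides the long-time behavior.

\subsection{Main results}

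Throughout the paper $\alpha\in(0,1)$. Our first class of kernels is the one used in \cite{CNV}.

\begin{assumption}\label{assK}
The kernel $K$ is continuous and symmetric on $[0,\infty)^2$. For some $\kappa>0$ and $\gamma\in[0,1+\alpha)$,
\[
0\le K(v,w)\le\kappa(v+w)^\gamma,\qquad\text{and}\qquad K(v-w,w)\le K(v,w)\ \text{ if }w\le\tfrac v2 .
\]
We put $\beta:=1+\alpha-\gamma>0$.
\end{assumption}

\begin{assumption}[Differential sedimentation kernels]\label{assS}
We have $K(v,w)=|v^\alpha-w^\alpha|\,S(v,w)$, where $S$ is continuous and symmetric on $[0,\infty)^2$. For some $\kappa>0$ and $\sigma\in[0,1)$,
\[
0\le S(v,w)\le\kappa(v+w)^\sigma,\qquad\text{and}\qquad S(v-w,w)\le S(v,w)\ \text{ if }w\le\tfrac v2 .
\]
We call $K$ non-degenerate if also $S(v,w)\ge\kappa_0(v+w)^\sigma$ for some $\kappa_0>0$.
\end{assumption}

Assumption \ref{assS} implies Assumption \ref{assK} with $\gamma=\alpha+\sigma$ and $\beta=1-\sigma$. The rain kernel is non-degenerate, with $\sigma=\frac23$ and $\beta=\frac13$.

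We omit the arguments $x$ and $t$ when they are fixed. The right-hand side of \eqref{model} equals $Q[f,f]$, where
\[
Q[f,F](v):=\int_0^{v/2}K(v-w,w)f(w)F(v-w)\der w-F(v)\int_0^\infty K(v,w)f(w)\der w .
\]
We write $F^\#(y,v,t):=F(y+v^\alpha t,v,t)$ and $\|F\|_p:=\sup_{x,v}(1+v)^p|F(x,v)|$. The derivative along a characteristic is denoted by $D=\partial_t+v^\alpha\partial_x$, so that $(DF)^\#=\partial_tF^\#$.

\begin{defi}\label{defsol}
A continuous function $\fin\ge0$ on $\R\times(0,\infty)$ is \emph{admissible} if $\|\fin\|_p<\infty$ for some $p>2\gamma+1$, and
\[
N:=\iint\fin\der v\der x<\infty,\qquad M:=\iint v\fin\der v\der x<\infty .
\]
A \emph{solution} on $[0,T]$ is a continuous function $f\ge0$ on $\R\times(0,\infty)\times[0,T]$ such that $\sup_{t\le T}\|f(t)\|_p<\infty$ for some $p>2\gamma+1$, and
\[
f^\#(y,v,t)=\fin(y,v)+\int_0^tQ[f,f]^\#(y,v,s)\der s
\]
with $\fin$ admissible. It is \emph{global} if this holds for every $T$.
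\end{defi}

The following preliminary result, proved in Appendix \ref{appA}, provides the solutions that we study.

\begin{prop}\label{existence}
Let $K$ satisfy Assumption \ref{assK}. For every admissible $\fin$ there is a unique global solution. It satisfies $\iint vf(t)\der v\der x=M$ for all $t\ge0$.
\end{prop}

\subsubsection*{Convergence to free fall}

\begin{teo}[Scattering for large data]\label{main}
Let $K$ satisfy Assumption \ref{assS}. Let $\fin$ be admissible, and assume that
\begin{equation}\label{data}
\fin(x,v)\le\frac{C_0}{(1+v)^r(1+|x|)^3}
\end{equation}
for some $C_0>0$ and $r>2+\sigma$. Then the following holds.
\begin{enumerate}
\item[(i)] For every $q\in(1,2)$ there is a constant $C$ such that, for all $x$, $v$ and $t\ge0$,
\begin{equation}\label{decay}
f(x,v,t)\le\frac{C}{(1+v)^r(1+|x-v^\alpha t|)^q}.
\end{equation}
\item[(ii)] There is a function $f_\infty\ge0$ with $\iint vf_\infty\der v\der y=M$ such that, for all $\nu\in[0,r-1-\sigma)$ and $\epsilon>0$,
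\begin{equation}\label{rate}
\iint(1+v)^\nu\,|f(x,v,t)-f_\infty(x-v^\alpha t,v)|\der v\der x\le C_{\nu,\epsilon}\,t^{-1+\epsilon}\qquad(t\ge1).
\end{equation}
\item[(iii)] If $K$ is non-degenerate and $\fin\not\equiv0$, then there is $c>0$ such that the left-hand side of \eqref{rate} is at least $c/t$ for all large $t$.
\end{enumerate}
\end{teo}

\begin{rmk}
For the rain kernel, the data in \cite{CNV} are bounded by $C(1+|x|^m+v^{2m/3})^{-1}$ with $m\ge8$. They are admissible and satisfy \eqref{data} with $r=\frac{10}3$. Hence Theorem \ref{main} applies to every solution constructed there for this kernel.
\end{rmk}

\begin{rmk}
By \eqref{decay}, all moments of order in $[0,r-1)$ are bounded uniformly in time. By \eqref{rate} and dominated convergence,
\[
t\,f(t\xi,v,t)\rightharpoonup G(v)\,\delta(\xi-v^\alpha),\qquad G(v):=\int_\R f_\infty(y,v)\der y,
\]
when tested against continuous functions of $(\xi,v)$ that are bounded by $1+v$. This is the self-similar behavior suggested in \cite{CV}.
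\end{rmk}

\subsubsection*{The size of the drops}

Next we fix the shape of the cloud and let its mass grow. A rescaling of $x$ and $t$ shows that this amounts to fixing its density and letting its thickness grow. Let
\[
\cM(R):=\int_\R\int_R^\infty vf_\infty(y,v)\der v\der y .
\]
The mass in drops larger than $R$ is non-decreasing in time, so $\cM(R)$ bounds it at all times.

\begin{teo}[Clouds of large mass]\label{size}
Let $K$ satisfy Assumption \ref{assS} and be non-degenerate. Let $0\le g\in C_c(\R\times(0,\infty))$ with $\iint vg\der v\der x=1$, and let $\fin=Mg$. Given $\epsilon\in(0,1)$ and $n>0$, we have for all sufficiently large $M$
\begin{align}
\cM\big(M^{\frac1\beta+\epsilon}\big)&\le M^{-n},\label{size1}\\
\cM\big(M^{\frac1\beta-\epsilon}\big)&\ge M^{-\frac2\beta},\label{size2}\\
\cM\big(M^{\frac1{3-\sigma}-\epsilon}\big)&\ge\big(1-M^{-\frac\epsilon2}\big)M.\label{size3}
\end{align}
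\end{teo}

\begin{rmk}
For the rain kernel, \eqref{size1} and \eqref{size2} place the edge of the final spectrum at radius $M^{1+o(1)}$. The exponent agrees with the continuous collection model of cloud physics \cite{PK}, in which a single drop falls through a passive cloud. By \eqref{size3}, almost all the water ends up in drops of radius at least $M^{1/7-o(1)}$. We do not expect the exponent $\frac17$ to be optimal.
\end{rmk}

If $K$ does not vanish on the diagonal, then coagulation never stops.

\begin{teo}[Complete coarsening]\label{coarsening}
Let $K$ satisfy Assumption \ref{assK}, and let $K(v,w)\ge\kappa_0(v+w)^\gamma$ for $\frac12\le\frac vw\le2$, with $\kappa_0>0$. Let $0\le\fin\in C_c(\R\times(0,\infty))$. Then there are $C,c>0$ such that, for $t\ge2$ and $R\ge2$,
\begin{equation}\label{coarse}
\int_\R\int_0^Rvf(t)\der v\der x\le C\Big(\frac{R^\beta}{\log t}\Big)^{\frac12},
\qquad
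\int_\R\int_R^\infty vf(t)\der v\der x\le Ct\exp\big(-c(\log R)^2\big).
\end{equation}
\end{teo}

\begin{rmk}
For the kernel \eqref{sum}, the mass therefore sits at volumes between $(\log t)^{1/\beta}$ and $\exp(C\sqrt{\log t})$, up to constant factors. The lower bound is the rate predicted in \cite{CV}. We do not prove the matching upper bound.
\end{rmk}

The closest earlier works are \cite{CNV} and \cite{CV}. Both rely on pointwise supersolutions, and we follow them in this. The supersolution in \cite{CV} already contains a term that corresponds to $|x-v^\alpha t|^{-1}$. This decay just fails to be integrable, and the main point in \eqref{decay} is that $q>1$. For discrete volumes, Galkin \cite{Ga} constructed generalized solutions, which are not known from that construction to conserve mass; see the discussion in \cite{CNV}. Monotonicity conditions on the kernel, such as the one in Assumption \ref{assK}, have long been used to obtain bounds on densities, see for instance \cite{LM}. For a kinetic model of coalescence with conservation of momentum, global weak solutions and their decay to zero are studied in \cite{ELM}.

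Theorem \ref{main} is a counterpart of results on discrete velocity Boltzmann equations on the line, for which Beale \cite{Be} proved convergence to free motion for large data; see also \cite{Bo}. From that theory we borrow the idea of bounding integrals along characteristics by a conservation law. In our problem the velocities form an unbounded continuum, relative velocities can be arbitrarily small, and the cross-section is unbounded.

The proof has three ingredients. The first is a supersolution that is built from the cumulative mass of the solution itself, one range of volumes at a time. The second is an algebraic property of differential sedimentation kernels, which gives \eqref{decay} with $q=1$. The third is a logarithmic interpolation, in the spirit of \cite{BG}, which raises the exponent to any $q<2$. Section \ref{secmain} contains these steps and the proof of Theorem \ref{main}. Theorems \ref{size} and \ref{coarsening} are proved in Section \ref{secsize}.

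\section{Proof of the main theorem}\label{secmain}

\subsection{Formal considerations and the role of the assumptions}

This subsection serves only as motivation. If $S(v,w)\approx v^\sigma$ for $w\ll v$, then a large drop grows according to
\[
\frac{\mathrm d}{\mathrm dt}v^\beta\approx\beta\int_0^v(v^\alpha-w^\alpha)\,wf(x,w,t)\der w .
\]
The integral is the mass overtaken per unit time. This suggests that $v^\beta$ increases by at most $CM$, and it explains the condition $\beta>0$. The argument is incomplete, because mass that has been overtaken can accelerate and be met again. In particular, it says nothing about collisions between drops of nearly equal size.

These collisions dominate at late times. In free fall, the drops found at a given point have number density of order $1/t$, and their speeds differ by $O(1/t)$. The collision rate of a drop is then of order $1/t$ for the kernel \eqref{sum} and of order $1/t^2$ for the kernel \eqref{rain}. Only the second rate is integrable. A drop that is created at time $t$ by two nearly equal drops has $v^\alpha t-x\sim t$. We therefore expect $f^\#$ to develop a tail close to $|y|^{-2}$, however fast the data decay. This accounts for the range of $q$ in \eqref{decay}.

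\subsection{The flux through a characteristic}

In this subsection and the next one, $K$ satisfies Assumption \ref{assK} and $f$ is any solution on $[0,T]$. We use the standard identities
\begin{align}
\int\varphi\,Q[f,f]\der v&=\frac12\iint K(v,w)\,[\varphi(v+w)-\varphi(v)-\varphi(w)]\,f(v)f(w)\der w\der v,\label{weak1}\\
\int v\psi\,Q[f,f]\der v&=\iint vK(v,w)\,[\psi(v+w)-\psi(v)]\,f(v)f(w)\der w\der v.\label{weak2}
\end{align}
They follow from Fubini's theorem at each $(x,t)$ whenever the gain and loss terms are absolutely integrable. With $y_\pm=\max\{\pm y,0\}$, we put
\[
Y=Y(x,w,t):=1+(x-w^\alpha t)_+ .
\]

\begin{lem}\label{potential}
Let $R>0$, $j\in\{0,1\}$ and $b\ge0$. Assume that $m_0:=\int_\R\int_0^Rw^j(1+x_+)^b\fin\der w\der x$ is finite. Then
\[
P(x,t):=m_0-\int_x^\infty\int_0^Rw^j\,(Y^bf)(x',w,t)\der w\der x'
\]
satisfies $0\le P\le m_0$. For $v\ge R$, it is absolutely continuous along each line of speed $v^\alpha$, and
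\begin{equation}\label{DP}
DP\ge\int_0^R(v^\alpha-w^\alpha)\,w^jY^bf(w)\der w .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi(w)=w^jY^b\one_{\{w\le R\}}$. This function is constant along the characteristics of speed $w^\alpha$. It is subadditive in $w$, because $Y$ is non-increasing in $w$. Put
\[
\rho=\int\varphi f\der w,\qquad J=\int w^\alpha\varphi f\der w,\qquad\Delta=-\int\varphi\,Q[f,f]\der w .
\]
These functions are continuous, and $\partial_t\rho+\partial_xJ=-\Delta$ in the sense of distributions. Moreover $0\le J\le R^\alpha\rho$, and $\Delta\ge0$ by \eqref{weak1}.

We integrate over the trapezoid $\{(x,s):0\le s\le t,\ -L+R^\alpha s\le x\le L\}$. The flux through both lateral sides points outward. Letting $L\to\infty$, we obtain
\begin{equation}\label{balance}
\int_\R\rho(x,t)\der x+\int_0^t\int_\R\Delta\der x\der s\le m_0 .
\end{equation}
Thus $0\le P\le m_0$, and $\rho$, $J$, $\Delta$ are integrable on $\R\times(0,T)$. We may therefore integrate the conservation law over the region $x>y+v^\alpha t$ between any two times. This shows that $P$ is absolutely continuous along the line $x=y+v^\alpha t$, with $DP=v^\alpha\rho-J+\int_x^\infty\Delta\der x'$. Estimate \eqref{DP} follows.
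\end{proof}

Since $J$ is integrable, \eqref{balance} is in fact an equality. For $j=1$ and $b=0$ it reads
\begin{equation}\label{massflux}
\int_\R\int_0^Rvf(t)\der v\der x+\int_0^t\int_\R\Pi_R\der x\der s=\int_\R\int_0^Rv\fin\der v\der x,
\end{equation}
where, by \eqref{weak2},
\[
\Pi_R:=\iint_{\{v\le R<v+w\}}vK(v,w)f(v)f(w)\der w\der v .
\]

\subsection{A supersolution for the linear problem}

By a \emph{weight} we mean a positive continuous function $W(x,v,t)$ with the following two properties. First, $W^\#$ does not depend on $t$. Second, for each $R$ the ratio $W(v)/W(v-w)$ is bounded for $x\in\R$, $t\le T$ and $0<2w<v\le R$. We define the \emph{excess} of $W$ by
\begin{equation}\label{excess}
E(x,v,w,t):=\Big[K(v-w,w)\frac{W(x,v,t)}{W(x,v-w,t)}-K(v,w)\Big]_+,\qquad0<w<\frac v2 .
\end{equation}
For $k\in\mathbb Z$, let $R_k:=(4/3)^k$ and $I_k:=(R_k,R_{k+1}]$.

\begin{prop}\label{comparison}
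Let $W$ be a weight. Let $F$ be bounded and continuous, continuously differentiable along characteristics, and such that
\[
W\,|DF-Q[f,F]|\le\chi(t),\qquad W|F|\le A_0\ \text{ at }t=0,
\]
where $\chi\in L^1(0,T)$.
\begin{enumerate}
\item[(a)] For every $R$, the function $W|F|$ is bounded on $\R\times(0,R]\times[0,T]$.
\item[(b)] Let $k_1\in\mathbb Z$ and $b\ge0$, and assume that $m_k:=\int_\R\int_0^{R_k}w(1+x_+)^b\fin\der w\der x$ is finite for $k<k_1$. Suppose that for each $k<k_1$ there are constants $\lambda_k,\eta_k\ge0$ with the following property. For $v\in I_k$, wherever $f(x,w,t)>0$,
\begin{equation}\label{split}
E\le E_0+E_1,\qquad E_0:=\lambda_k(v^\alpha-w^\alpha)\,wY^b,
\end{equation}
where $E_1\ge0$ is a Borel function that vanishes for $w\le v/4$ and satisfies
\begin{equation}\label{eta}
\int_0^T\int_{v/4}^{v/2}E_1(y+v^\alpha t,v,w,t)\,f(y+v^\alpha t,w,t)\der w\der t\le\eta_k\qquad\text{for all }y\in\R .
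\end{equation}
Then, for $v\le R_{k_1}$ and $t\le T$,
\begin{equation}\label{product}
W|F|\le\Big(A_0+\int_0^t\chi\der s\Big)\prod_{k<k_1}\exp(2\lambda_km_k)\Big(1+C\eta_k\big(1+NR_k^{\gamma-\alpha}\big)\Big),
\end{equation}
where $C$ depends only on $\alpha$, $\gamma$ and $\kappa$.
\end{enumerate}
\end{prop}

It will be essential that each factor in \eqref{product} is linear, and not exponential, in $\eta_k$.

\begin{proof}
\textbf{Proof of (a).} Let $W_L=\min\{W,L\}$. Then $W_L(v)/W_L(v-w)\le\max\{1,W(v)/W(v-w)\}$. We drop the loss term and use that $f$ is bounded. For $v\le R$ this gives
\[
D(W_L|F|)\le C\sup_{x\in\R,\,v\le R}W_L|F|+\chi,
\]
with $C$ independent of $L$. Gronwall's lemma and the limit $L\to\infty$ prove (a).

\medskip
\textbf{Proof of (b).} The function $\Phi=W|F|$ satisfies $D\Phi\le\mathcal L\Phi+\chi$ almost everywhere along each characteristic, where
\[
\mathcal L\Phi(v):=\int_0^{v/2}\Big(K(v,w)[\Phi(v-w)-\Phi(v)]+E\,\Phi(v-w)\Big)f(w)\der w .
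\]
Fix $\epsilon>0$ and put $A(t)=\epsilon+A_0+\int_0^t\chi\der s$. By (a), $\mathcal L\Phi=O(v)$ as $v\to0$, uniformly in $x$ and $t$. Hence $\Phi\le A(t)$ for $v\le R_k$ if $k$ is sufficiently negative.

We continue by induction. Let $k<k_1$, and suppose that $\Phi\le a(t):=\Lambda A(t)$ for $v\le R_k$, with a constant $\Lambda\ge1$. Note that $a'\ge\chi$. If $v\in I_k$ and $w<v/2$, then $w<R_k<v$ and $K(v,w)\le CR_k^{\gamma-\alpha}(v^\alpha-w^\alpha)$. By Lemma \ref{potential} with $R=R_k$, there are therefore functions $P_0(x,t)$ and $P_1(x,t)$ such that, for all $v\in I_k$,
\begin{align*}
DP_0&\ge\int_0^{v/2}K(v,w)f(w)\der w,&0&\le P_0\le CNR_k^{\gamma-\alpha},\\
DP_1&\ge2\int_0^{v/2}E_0f(w)\der w,&0&\le P_1\le2\lambda_km_k .
\end{align*}
For $v\in I_k$, let $\Theta(x,v,t)$ solve $D\Theta=\int_{v/4}^{v/2}E_1f(w)\der w$ with $\Theta=0$ at $t=0$. Then $0\le\Theta\le\eta_k$ by \eqref{eta}. We put $\bar a:=a\exp(P_1)$ and define
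\[
G:=a\quad\text{for }v\le R_k,\qquad\qquad G:=\bar a\,\big(1+\eta_k+\eta_kP_0+\Theta\big)\quad\text{for }v\in I_k .
\]

Let $v\in I_k$. In the second formula only $\Theta$ depends on $v$. Thus
\[
G(v-w)\le G(v)+\eta_k\bar a\le2G(v)\qquad\text{for }0<w<v/2 .
\]
If $w>v/4$, then $v-w<R_k$, and so $G(v-w)=a\le\bar a$. It follows that
\begin{align*}
\mathcal LG(v)&\le\eta_k\bar a\int_0^{v/2}K(v,w)f(w)\der w+2G(v)\int_0^{v/2}E_0f(w)\der w+\bar a\int_{v/4}^{v/2}E_1f(w)\der w\\
&\le\eta_k\bar a\,DP_0+G\,DP_1+\bar a\,D\Theta=DG-\frac{a'}aG\le DG-\chi .
\end{align*}

The difference $U=\Phi-G$ is non-positive at $t=0$ and for $v\le R_k$. For $v\in I_k$ it satisfies
\[
DU+U\int_0^{v/2}K(v,w)f(w)\der w\le\int_0^{v/2}\big(K(v,w)+E\big)\,U(v-w)f(w)\der w .
\]
The functions $K$, $E$, $f$ and $U$ are bounded in this range of volumes. Hence the supremum $u(t)$ of $U_+$ over $\R\times(0,R_{k+1}]\times[0,t]$ satisfies $u(t)\le C\int_0^tu\der s$, and therefore vanishes. We have shown that
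\[
\Phi\le a(t)\exp(2\lambda_km_k)\big(1+2\eta_k+C\eta_kNR_k^{\gamma-\alpha}\big)\qquad\text{for }v\le R_{k+1}.
\]
This completes the induction step. Finally we let $\epsilon\to0$.
\end{proof}

For $p\ge0$ and $R_*>0$, the function $\omega(v)=\max\{1,v/R_*\}^p$ satisfies
\begin{equation}\label{omega}
\frac{\omega(v)}{\omega(v-w)}\le1+2^{p+1}\frac wv\one_{\{v>R_*\}}\qquad\text{for }0<w<\frac v2,
\end{equation}
by the convexity of $s\mapsto(1-s)^{-p}$ on $[0,\frac12]$. Its excess is thus at most $C2^pv^{-\beta}(v^\alpha-w^\alpha)w\one_{\{v>R_*\}}$. We apply Proposition \ref{comparison} with $b=0$, $\eta_k=0$ and $\lambda_k=C2^pR_k^{-\beta}\one_{\{R_{k+1}>R_*\}}$, and obtain the following bound.

\begin{cor}\label{supbound}
If $F$ is as in Proposition \ref{comparison} with $W=\max\{1,v/R_*\}^p$, then
\[
W|F|\le\exp\big(C2^pMR_*^{-\beta}\big)\Big(A_0+\int_0^t\chi\der s\Big),
\]
where $C$ depends only on $\alpha$, $\gamma$ and $\kappa$.
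\end{cor}

\subsection{Decay away from the trajectories of free fall}

We now impose Assumption \ref{assS}. For $0<w<v/2$, let
\[
\delta_1:=(v-w)^\alpha-w^\alpha,\qquad\delta_2:=v^\alpha-(v-w)^\alpha .
\]
Thus $\delta_1$ is the relative speed of two colliding drops, and $\delta_2$ is the speed that the larger one gains. Since $\alpha\in(0,1)$,
\begin{equation}\label{deltas}
\delta_1\ge\alpha v^\alpha\Big(1-\frac{2w}v\Big),\qquad\delta_2\le v^\alpha\frac wv,\qquad(1-2^{-\alpha})v^\alpha\le\delta_1+\delta_2=v^\alpha-w^\alpha\le v^\alpha .
\end{equation}
We use weights of the form
\begin{equation}\label{Wq}
W_q^\#(y,v)=\omega(v)\,(1+y_+)^3(1+y_-)^q,\qquad1\le q<2,
\end{equation}
where $\omega$ is positive and continuous, and $\omega(v)/\omega(v-w)\le1+C_\omega w/v$ for $w<v/2$.

\begin{lem}\label{algebra}
The function $W_q$ is a weight, and its excess satisfies
\begin{equation}\label{key}
E\le S(v,w)\Big[\delta_1\Big(1+Y\frac{\delta_2}{\delta_1}\Big)^q\frac{\omega(v)}{\omega(v-w)}-(\delta_1+\delta_2)\Big]_+ .
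\end{equation}
\end{lem}

\begin{proof}
Let $y=x-v^\alpha t$, $y'=x-(v-w)^\alpha t$ and $y''=x-w^\alpha t$. Since $y=y'-\delta_2t$, we have $y_+\le y'_+$ and $y_-\le y'_-+\delta_2t$. In particular, $W_q$ is a weight. Moreover,
\[
\delta_1t=y''-y'\le y''_++y'_-\le Y(1+y'_-).
\]
Hence $1+y_-\le(1+y'_-)(1+Y\delta_2/\delta_1)$. It remains to insert $K(v-w,w)\le\delta_1S(v,w)$ and $K(v,w)=(\delta_1+\delta_2)S(v,w)$ into \eqref{excess}.
\end{proof}

\begin{rmk}
If $q=1$, $\omega=1$ and $Y=1$, then the bracket in \eqref{key} is exactly zero. For data supported in $\{x\le0\}$, this gives a maximum principle for $(1+v^\alpha t-x)f$. The factor $|v^\alpha-w^\alpha|$ in the kernel enters the proof through this cancellation.
\end{rmk}

For $q>1$, the right-hand side of \eqref{key} is singular at $w=v/2$. The next lemma controls this singularity.

\begin{lem}\label{singular}
Let $q\in(1,2)$, let $E$ be the excess of $W_q$, and let
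\[
B(w):=\int_\R(1+y_+)^q\sup_{t\le T}f^\#(y,w,t)\der y .
\]
Then $E_1:=E\one_{\{w>v/4\}}$ satisfies \eqref{eta} with
\[
\eta_k=CR_k^{1+\sigma}\sup_{R_k/4\le w\le R_k}B(w),
\]
where $C$ depends only on $\alpha$, $\sigma$, $\kappa$, $q$ and $C_\omega$.
\end{lem}

\begin{proof}
By \eqref{key} and \eqref{deltas},
\[
E\le Cv^\sigma Y^q\delta_1^{1-q}(\delta_1+\delta_2)^q\le Cv^{\sigma+\alpha}Y^q\Big(1-\frac{2w}v\Big)^{1-q}.
\]
For fixed $y$, $v$ and $w$, we substitute $y''=y+(v^\alpha-w^\alpha)t$ for $t$. This gives
\[
\int_0^T(Y^qf)(y+v^\alpha t,w,t)\der t\le Cv^{-\alpha}B(w).
\]
Finally, $\int_{v/4}^{v/2}(1-2w/v)^{1-q}\der w\le Cv$, because $q<2$.
\end{proof}

To estimate $B$ we use the inequality
\begin{equation}\label{log}
\int_1^\infty\min\Big\{\frac as,\frac A{s^q}\Big\}\der s\le C_q\,a\log\Big(2+\frac Aa\Big)\qquad(a>0,\ A\ge0,\ q>1).
\end{equation}
It follows by splitting the integral at $s^{q-1}=2+A/a$.

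\subsection{Proof of Theorem \ref{main}}

In this proof, constants may depend on $K$, $\fin$, $r$ and $q$, but not on $T$ or $k_1$. We take $\omega(v)=\max\{1,v\}^r$ in \eqref{Wq}. By \eqref{data}, the function $W_qf$ is bounded at $t=0$. For each $b\in[0,2)$ we also have $m_k\le C\min\{1,R_k^2\}$. Since $0<\beta\le1$, this implies
\begin{equation}\label{summable}
\sum_{k\in\mathbb Z}R_k^{-\beta}m_k<\infty .
\end{equation}

\medskip
\noindent\textbf{Step 1: (The exponent $q=1$)} By \eqref{key} and \eqref{deltas}, the excess of $W_1$ satisfies
\[
E\le S(v,w)\Big[(Y-1)\delta_2+CY(\delta_1+\delta_2)\frac wv\Big]\le Cv^{-\beta}(v^\alpha-w^\alpha)\,wY .
\]
We apply Proposition \ref{comparison} with $F=f$, $\chi=0$, $b=1$, $\lambda_k=CR_k^{-\beta}$ and $\eta_k=0$. By \eqref{summable}, we obtain
\begin{equation}\label{W1}
W_1f\le C\qquad\text{for all }x,\ v\text{ and }t .
\end{equation}

\medskip
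\noindent\textbf{Step 2: (Proof of (i))} Let $q\in(1,2)$, and fix $T$ and $k_1$. By Proposition \ref{comparison}(a), the number
\[
A:=2+\sup\{W_qf:\ x\in\R,\ v\le R_{k_1},\ t\le T\}
\]
is finite. If $w\le v/4$, then $\delta_2/\delta_1\le2w/(\alpha v)$, and so $(1+Y\delta_2/\delta_1)^q\le1+CY^qw/v$. In this range \eqref{key} gives
\[
E\le Cv^{-\beta}(v^\alpha-w^\alpha)\,wY^q .
\]
Thus \eqref{split} holds with $b=q$, $\lambda_k=CR_k^{-\beta}$ and $E_1=E\one_{\{w>v/4\}}$.

Next we estimate $B(w)$ for $w\le R_{k_1}$. For $y>0$ we use \eqref{W1} and $q-3<-1$. For $y<0$ we use \eqref{W1}, the definition of $A$, and \eqref{log}. We find
\[
B(w)\le C\,\omega(w)^{-1}\log A .
\]
Lemma \ref{singular}, \eqref{product} and \eqref{summable} now yield
\[
A\le C\prod_{k\in\mathbb Z}(1+c_k\log A),\qquad c_k:=C\,\frac{R_k^{1+\sigma}(1+R_k^\sigma)}{\max\{1,R_k\}^r}.
\]
Since $r>2+\sigma>1+2\sigma$, the numbers $c_k$ decay geometrically as $k\to\pm\infty$. Using $\log(1+s)\le\sqrt s$, we conclude that
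\[
\log A\le C+C\sqrt{\log A}.
\]
Hence $A$ is bounded independently of $T$ and $k_1$. This proves \eqref{decay}.

\medskip
\noindent\textbf{Step 3: (Proof of (ii))} For $q>1$ and $w<v$,
\[
\int_\R\frac{\mathrm dx}{(1+|x-v^\alpha t|)^q(1+|x-w^\alpha t|)^q}\le\frac C{(1+(v^\alpha-w^\alpha)t)^q}.
\]
Together with \eqref{decay} and the symmetry of $K$, this gives
\begin{align*}
\iint(1+v)^\nu|Q[f,f]|\der v\der x
&\le C\iiint_{\{w<v\}}(1+v)^\nu K(v,w)f(v)f(w)\der w\der v\der x\\
&\le\frac C{t^q}\int_0^\infty(1+v)^{\nu+\sigma-r}\int_0^v\frac{(v^\alpha-w^\alpha)^{1-q}}{(1+w)^r}\der w\der v .
\end{align*}
We have $v^\alpha-w^\alpha\ge\alpha v^\alpha(1-w/v)$ and $q<2$. The inner integral is therefore at most $Cv^{\alpha(1-q)}\min\{v,1\}\le C$. The outer integral converges for $\nu<r-1-\sigma$.

Since $\partial_tf^\#=Q[f,f]^\#$, it follows that $f^\#(t)$ converges in $L^1((1+v)^\nu\der v\der y)$ to a limit $f_\infty$, at the rate $t^{1-q}$. Taking $q$ close to $2$ gives \eqref{rate}. The choice $\nu=1$ is allowed, so $f_\infty$ has mass $M$ by Proposition \ref{existence}.

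\medskip
\noindent\textbf{Step 4: (Proof of (iii))} Let $K$ be non-degenerate. We first prove an inequality that will be used again in Section \ref{secsize}. If $h\ge0$ is bounded, non-zero and supported in $I\times[R,2R]$, where $I$ is an interval, then
\begin{equation}\label{collisions}
\iiint K(v,w)h(x,v)h(x,w)\der w\der v\der x\ge\frac{c\,R^{\gamma-1}}{\|h\|_{L^\infty}|I|^2}\Big(\iint h\der v\der x\Big)^3,
\end{equation}
with $c>0$ depending only on $K$. Indeed, let $n(x)=\int h(x,w)\der w$. For each $v$, the volumes with $|w-v|\le n(x)/(4\|h\|_{L^\infty})$ contribute at most $n(x)/2$ to this integral. Therefore
\[
\iint|v-w|\,h(x,v)h(x,w)\der w\der v\ge\frac{n(x)^3}{8\|h\|_{L^\infty}} .
\]
Since $K(v,w)\ge cR^{\gamma-1}|v-w|$ on $[R,2R]^2$, H\"older's inequality in $x$ gives \eqref{collisions}.

Now choose $Z$ and $R$ such that $f_\infty$ has positive integral over $[-Z,Z]\times[R,2R]$. Let $h$ be the restriction of $f(t)$ to $\{|x-v^\alpha t|\le Z,\ R\le v\le2R\}$. For large $t$ we have $h\le C$, $\iint h\ge c$ and $|I|\le Ct$. Hence $\iiint Kf(v)f(w)\ge ct^{-2}$. By \eqref{weak1} with $\varphi=1$,
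\[
\iint\big(f^\#(t)-f_\infty\big)\der v\der y=\frac12\int_t^\infty\iiint K(v,w)f(v)f(w)\der w\der v\der x\der s\ge\frac ct .
\]
This proves (iii). \qed

\section{Estimates for the size of the drops}\label{secsize}

In this section $\fin$ has compact support. After a translation, the support lies in $[-L,0]\times[v_0,v_1]$, with $v_0>0$. We claim that
\begin{equation}\label{support}
f(x,v,t)=0\qquad\text{unless}\qquad-L\le x\le v^\alpha t\ \text{ and }\ v\ge v_0 .
\end{equation}
Indeed, if $(x,v,t)$ violates one of these inequalities, then so do the earlier points of its characteristic, and so do all the points $(x,v-w,t)$. Let $u(t)$ be the supremum of $f$ over such points with $v\le R$, up to time $t$. Then $u(t)\le C\int_0^tu\der s$ on bounded time intervals, and hence $u=0$. In particular, $Y=1$ wherever $f(x,w,t)>0$.

\subsection{Proof of Theorem \ref{size}}

Constants may now depend on $K$ and $g$, but not on $M$, which we assume to be large. We put $R_*:=M^{1/\beta}$ and $\ell:=\log M$. Note that $N\le CM$, and that Theorem \ref{main} applies with every $r>2+\sigma$.

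\medskip
\noindent\textbf{Step 1: (Dependence of the pointwise bounds on $M$)} Consider $W_1$ with $\omega(v)=\max\{1,v/R_*\}^r$, for any $r>0$. When $Y=1$, \eqref{key} and \eqref{omega} give
\[
E\le C_rv^{-\beta}(v^\alpha-w^\alpha)\,w\one_{\{v>R_*\}} .
\]
Since $MR_*^{-\beta}=1$, Proposition \ref{comparison} with $b=0$ and $\eta_k=0$ yields
\begin{equation}\label{M1}
f^\#(y,v,t)\le\frac{C_rM}{\max\{1,v/R_*\}^r\,(1+|y|)} .
\end{equation}

Next consider $W_{3/2}$ with $\omega(v)=(1+v)^{-n_0}$. For $v_0\le w\le v/4$ we have
\[
\Big(1+\frac{\delta_2}{\delta_1}\Big)^{\frac32}\frac{\omega(v)}{\omega(v-w)}\le\exp\Big(\frac{3w}{\alpha v}-\frac{n_0w}{1+v}\Big)\le1,
\]
if $n_0$ is fixed large enough in terms of $\alpha$ and $v_0$. Thus \eqref{split} holds with $\lambda_k=0$ and $E_1=E\one_{\{w>v/4\}}$. Fix $T$ and $k_1$, and let $A$ be $2$ plus the supremum of $W_{3/2}f$ over $v\le R_{k_1}$ and $t\le T$. By \eqref{M1} with $r=4$, and by \eqref{log},
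\[
B(w)\le\frac{CM\log(2+w)}{\max\{1,w/R_*\}^4}\,\log A\qquad\text{for }w\le R_{k_1}.
\]
In Lemma \ref{singular} we have $\eta_k=0$ if $R_k<v_0$. For the other indices $k<k_1$ we use $1+2\sigma<3$ and find
\[
\eta_k(1+NR_k^\sigma)\le\frac{CM^2R_k^3}{\max\{1,R_k/R_*\}^4}\,\log A\le\frac{CM^2R_*^4\log A}{R_k}.
\]
For $X\ge2$ one has $\sum_{R_k\ge v_0}\log(1+X/R_k)\le C(\log X)^2$. Hence \eqref{product} gives $\log A\le C(\ell+|\log\log A|)^2$, and therefore $\log A\le C\ell^2$. As $T$ and $k_1$ are arbitrary,
\begin{equation}\label{M2}
f^\#(y,v,t)\le\exp(C\ell^2)\,\frac{(1+v)^{n_0}}{(1+|y|)^{3/2}} .
\end{equation}

The bounds \eqref{M1} and \eqref{M2} also hold for $f_\infty$. Combining them by means of \eqref{log}, we obtain for every $r$
\begin{equation}\label{marginal}
\int_\R f_\infty(y,v)\der y\le\frac{C_rM\,\big(\ell^2+\log(1+v)\big)}{\max\{1,v/R_*\}^r}.
\end{equation}
Taking $r$ large proves \eqref{size1}.

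\medskip
\noindent\textbf{Step 2: (Collisions forced by the final state)} By a \emph{cell} we mean a set
\[
\mathcal C=\big\{(y,v):\ y\le0,\ Z\le1+|y|<2Z,\ R\le v<\tfrac43R\big\},
\]
where $Z=2^i$ and $R=(4/3)^jv_0$ with integers $i,j\ge0$. Put $\bar R:=M^{\frac1\beta+\frac18}$. We keep only the cells with $R\le\bar R$ and $Z\le\exp(C_1\ell^2)$. There are at most $C\ell^3$ of them. If $C_1$ is large enough, then by \eqref{M2} and \eqref{marginal} the mass of $f_\infty$ outside these cells is at most $1$.

Fix a cell on which $f_\infty$ has mass $\mu>0$, and let
\[
t_0:=\frac{2Z}{(1-2^{-\alpha})R^\alpha}.
\]
If $(y,v)\in\mathcal C$ and $t\ge t_0$, then $y+v^\alpha t>(v/2)^\alpha t$. By \eqref{support}, the gain term vanishes at such a point. Hence $f^\#(y,v,t)$ is non-increasing for $t\ge t_0$, and on $\mathcal C$ we may identify $f_\infty$ with its pointwise limit. It follows that
\[
h(x,v,t):=(\one_{\mathcal C}f_\infty)(x-v^\alpha t,v)\le f(x,v,t)\qquad\text{for }t\ge t_0 .
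\]
By \eqref{M1}, $h\le CM/Z$. For $t\ge t_0$, its support in $x$ lies in an interval of length at most $CR^\alpha t$. Define
\[
m(x,t):=\int_x^\infty\int wh(x',w,t)\der w\der x',\qquad h_*:=h\one_{\{m\ge\mu/2\}} .
\]
The function $m(\cdot,t)$ is continuous and non-increasing, from $\mu$ to $0$. Thus $h_*(t)$ is the rear half of $h(t)$. It has mass $\mu/2$, and so $\iint h_*\der v\der x\ge c\mu/R$. By \eqref{collisions},
\begin{equation}\label{Gamma}
\begin{split}
\Gamma&:=\int_{t_0}^\infty\iiint vK(v,w)h_*(v)h_*(w)\der w\der v\der x\der t\\
&\phantom{:}\ge cR^\gamma\,\frac ZM\Big(\frac\mu R\Big)^3\int_{t_0}^\infty\frac{\mathrm dt}{R^{2\alpha}t^2}\ \ge\ \frac{c\,\mu^3}{MR^{3-\sigma}} .
\end{split}
\end{equation}
The last expression does not depend on $Z$.

\medskip
\noindent\textbf{Step 3: (Proof of \eqref{size3})} Every collision counted in $\Gamma$ has $v\le\frac43R<v+w$. Thus \eqref{massflux} gives $\Gamma\le M$, and \eqref{Gamma} implies
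\[
\mu^3\le CM^2R^{3-\sigma}.
\]
If $R\le M^{\frac1{3-\sigma}-\epsilon}$, it follows that $\mu\le CM^{1-2\epsilon/3}$. The mass of $f_\infty$ below this volume is therefore at most $1+C\ell^3M^{1-2\epsilon/3}\le M^{1-\epsilon/2}$.

\medskip
\noindent\textbf{Step 4: (Proof of \eqref{size2})} Choose a cell with $\mu\ge cM/\ell^3$. The drops produced in the rear half of $h$ overtake the front half, and they grow while doing so. To measure this growth, let $c_0:=\beta\kappa_0$ and
\[
\psi(x,v,t):=\Big(v^\beta+c_0m(x,t)-\frac{c_0\mu}4\Big)_+\one_{\{v\ge2R\}} .
\]
This function is non-decreasing in $v$ and Lipschitz along characteristics. Both $\psi$ and $D\psi$ grow at most linearly in $v$. By \eqref{decay}, we can use it in \eqref{weak2}, and we obtain
\[
\frac{\mathrm d}{\mathrm dt}\iint v\psi f\der v\der x=\iint v\,\Xi f\der v\der x,\qquad
\Xi:=D\psi+\int K(v,w)[\psi(v+w)-\psi(v)]f(w)\der w .
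\]

We claim that $\Xi\ge0$ almost everywhere for $t\ge t_0$. The integrand in $\Xi$ is non-negative, and $D\psi=0$ almost everywhere on $\{\psi=0\}$. On $\{\psi>0\}$ we have $v\ge2R$ and
\[
D\psi=-c_0\int(v^\alpha-w^\alpha)\,wh(w)\der w .
\]
On the same set, $\psi(v+w)-\psi(v)=(v+w)^\beta-v^\beta\ge\beta w(v+w)^{-\sigma}$. Since $K$ is non-degenerate, this gives
\[
K(v,w)[\psi(v+w)-\psi(v)]\ge c_0|v^\alpha-w^\alpha|\,w .
\]
The claim follows from $f\ge h$.

At points where $h_*(x,v,t)>0$ we have a better bound. There $R\le v<2R$, so that $\psi$ vanishes along the whole characteristic. Moreover $m\ge\mu/2$, so that $\psi(v+w)\ge c_0\mu/4$ for all $w\ge R$. At these points, therefore,
\[
\Xi\ge\frac{c_0\mu}4\int K(v,w)h_*(w)\der w .
\]

We now integrate from $t_0$ to $t$ and let $t\to\infty$. For fixed $y$ and $v\ge2R$, we have $m(y+v^\alpha t,t)=0$ for large $t$. By \eqref{rate}, dominated convergence and \eqref{Gamma},
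\[
\iint v\Big(v^\beta-\frac{c_0\mu}4\Big)_+f_\infty\der v\der y\ge\frac{c_0\mu}4\,\Gamma\ge\frac{cM^3}{\ell^{12}\bar R^{3-\sigma}} .
\]
By \eqref{marginal}, the volumes $v>\bar R$ contribute less than any power of $M^{-1}$ to the left-hand side. Since $3-\sigma+\beta=2+2\beta\le4$, we arrive at
\[
\cM\Big(\big(\tfrac14c_0\mu\big)^{\frac1\beta}\Big)\ge\frac{cM^3}{\ell^{12}\bar R^{2+2\beta}}\ge c\,\ell^{-12}M^{\frac12-\frac2\beta}\ge M^{-\frac2\beta}.
\]
For large $M$ we have $(c_0\mu/4)^{1/\beta}\ge M^{\frac1\beta-\epsilon}$. This proves \eqref{size2}. \qed

\subsection{Proof of Theorem \ref{coarsening}}

\noindent\textbf{Small volumes.} Let $M_R(t):=\int_\R\int_0^Rvf(t)\der v\der x$. By \eqref{massflux}, this quantity is non-increasing in $t$. We use \eqref{weak2} with $\psi(v)=\big((2R)^{\beta/2}-v^{\beta/2}\big)_+$. The integration in $x$ is justified by \eqref{support}.

Let $r_j=2^{-j}R$ for $j\ge0$, and let $\mu_j(t)$ be the mass at volumes in $(r_j/2,r_j]$. Only the indices with $r_j\ge v_0$ matter. For $v,w\in(r_j/2,r_j]$ we have $\frac32v\le v+w\le2R$, and hence
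\[
vK(v,w)[\psi(v)-\psi(v+w)]\ge c\,r_j^{1+\gamma+\beta/2}.
\]
For all other pairs $(v,w)$ the left-hand side is non-negative. By \eqref{support}, for $t\ge1$ the drops of volume at most $r_j$ lie in an interval of length $Cr_j^\alpha t$. We apply the Cauchy--Schwarz inequality, first in $x$ and then in $j$, and obtain
\begin{align*}
-\frac{\mathrm d}{\mathrm dt}\iint v\psi f\der v\der x&\ge c\sum_jr_j^{1+\gamma+\beta/2}\int_\R\Big(\int_{r_j/2}^{r_j}f\der v\Big)^2\der x\\
&\ge\frac ct\sum_jr_j^{-\beta/2}\mu_j(t)^2\ \ge\ \frac ct\,R^{-\beta/2}M_R(t)^2 .
\end{align*}
The integral on the left lies between $0$ and $(2R)^{\beta/2}M$. Integrating over $[1,t]$ therefore gives $M_R(t)^2\log t\le CR^\beta$. This is the first estimate in \eqref{coarse}.

\medskip
\noindent\textbf{Large volumes.} We may assume that $R$ is large. Put $R_*=\frac12\sqrt R$ and $p=\frac\beta2\log_2R$. Then $R_*\ge v_1$, $p\ge\gamma+2$ and $2^pR_*^{-\beta}=2^\beta$. Corollary \ref{supbound} gives $f\le C(R_*/v)^p$, with $C$ independent of $R$. The quantity $\Lambda_R$ defined in \eqref{Lambda} below thus satisfies
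\[
\Lambda_R\le CR^{1+\gamma}(2R_*/R)^p=CR^{1+\gamma-p/2}\le C\exp\big(-c(\log R)^2\big).
\]
The second estimate in \eqref{coarse} now follows from \eqref{tail}. \qed

\appendix

\section{Existence, uniqueness and conservation of mass}\label{appA}

We prove Proposition \ref{existence}. Among the results above, the proof uses only \eqref{massflux} and Corollary \ref{supbound}, which were derived for an arbitrary solution on $[0,T]$.

\medskip
\noindent\textbf{Step 1: (Bounded kernels)} Let $p>2\gamma+1$ be such that $\|\fin\|_p<\infty$. The kernels $K_n=\min\{K,n\}$ satisfy Assumption \ref{assK} with the same constants as $K$. Since $p>1$, the associated operators satisfy $\|Q_n[f,F]\|_p\le C_n\|f\|_p\|F\|_p$. Consider the equation
\[
f^\#(t)=\exp(-\lambda t)\fin+\int_0^t\exp(-\lambda(t-s))\big(\lambda f+Q_n[f,f]\big)^\#(s)\der s
\]
on the set of continuous functions $f\ge0$ with $\sup_t\|f(t)\|_p\le2\|\fin\|_p$. If $\lambda$ is large, the integrand is non-negative on this set. The right-hand side is then a contraction of the set on a time interval that depends only on $n$, $p$ and $\|\fin\|_p$. Its fixed point is a local solution $f_n$ for the kernel $K_n$. Corollary \ref{supbound} with $R_*=1$ gives
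\begin{equation}\label{uniform}
\|f_n(t)\|_p\le C,
\end{equation}
with $C$ independent of $n$ and $t$. Hence $f_n$ extends to a global solution.

\medskip
\noindent\textbf{Step 2: (Convergence and uniqueness)} Choose $\gamma'>\gamma$ such that $p':=p-\gamma'>\gamma'+1$. If a kernel is bounded in absolute value by $(1+v+w)^{\gamma'}$, then the associated operator $\widetilde Q$ satisfies
\[
\|\widetilde Q[F,g]\|_{p'}\le C\|g\|_p\,\sup_x\int_0^\infty(1+w)^{\gamma'}|F(w)|\der w\le C\|g\|_p\|F\|_{p'} .
\]
For $n'\ge n$ we have $|K_n-K_{n'}|\le K\one_{\{K>n\}}\le\epsilon_n(1+v+w)^{\gamma'}$, where $\epsilon_n\to0$. The difference $F=f_n-f_{n'}$ vanishes at $t=0$ and solves
\[
DF-Q_n[f_n,F]=Q_n[F,f_{n'}]+(Q_n-Q_{n'})[f_{n'},f_{n'}].
\]
By \eqref{uniform} and Corollary \ref{supbound} with the exponent $p'$,
\[
\|F(t)\|_{p'}\le C\int_0^t\big(\|F(s)\|_{p'}+\epsilon_n\big)\der s .
\]
Gronwall's lemma shows that $(f_n)$ converges in $\|\cdot\|_{p'}$, uniformly on bounded time intervals. The limit $f$ is continuous and non-negative, and it satisfies \eqref{uniform}. By dominated convergence it is a global solution. Uniqueness follows from the same estimate, with $\epsilon_n=0$, for the difference of two solutions with kernel $K$. Here we take for $p$ the smaller of their two exponents.

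\medskip
\noindent\textbf{Step 3: (Conservation of mass)} Let $\bar f(v)=\sup_{x,t}f(x,v,t)$ and
\begin{equation}\label{Lambda}
\Lambda_R:=R^{1+\gamma}\sup_{v\ge R/2}\bar f(v)+\int_{R/2}^\infty w^\gamma\bar f(w)\der w .
\end{equation}
We split the integral that defines $\Pi_R$ into two parts. If $w\le v$, then $w\le R$, and $v$ ranges over a subinterval of $[R/2,R]$ of length at most $w$. If $w>v$, then $w>R/2$ and $K(v,w)\le Cw^\gamma$. In both cases we bound the density of the larger drop by $\bar f$. This gives $\Pi_R\le C\Lambda_R\int_0^Rvf\der v$. By \eqref{massflux},
\begin{equation}\label{tail}
0\le\int_\R\int_0^Rv\fin\der v\der x-\int_\R\int_0^Rvf(t)\der v\der x\le CtM\Lambda_R .
\end{equation}
Finally, \eqref{uniform} implies $\Lambda_R\le CR^{1+\gamma-p}$, which tends to zero as $R\to\infty$. Hence mass is conserved. \qed

\end{document}
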